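\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\ts}{\tau^{*}}
\newcommand{\Ra}{\widetilde R}
\newcommand{\Da}{\widetilde D}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\qc}{q^{\circ}}

\title{Bergsma--Dassios sign covariance in metric spaces:\\
sums of squares, zero sets and a characterisation of real trees}
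\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Bergsma and Dassios recently wrote the sign covariance of two real random
variables as $\ts=12\Da+24\Ra$, where both components are nonnegative and
$\Ra=0$ only under independence.  We prove this for every law on a product of
two separable real trees.  No further connected metric space can be added: on
any other, $\ts$ is negative for some law and zero for some dependent law,
even with a binary second variable.  Nonnegativity comes from the identities
\[
 9\Da=\int\Phi\,dP+3\Gamma,\qquad 9\Ra=\int\Phi\,d(P_X\otimes P_Y),
\]
in which $\Phi$ and $\Gamma$ are explicit sums of squares.  These identities
are new on the line as well, and contain the sharp four-boundary inequalities.
We use them to determine exactly the margins for which $\Da$ characterises
independence.  We also show that a dependent law with $\Da=0$ has a nonzero
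non-atomic part carried by a set whose horizontal and vertical sections are
all countable.  In particular, $\Da$ characterises independence whenever the
conditional law of one variable given the other is atomless.
\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} Primary 62H20; secondary 62H05, 62R20, 05C05.

\section{Introduction and main results}

Many variables are recorded on a scale that branches.  A nominal variable
takes values in the leaves of a star, a hierarchical classification in the
leaves of a dendrogram, and a position in a river system along the edges of a
tree.  These scales, like the real line itself, are subsets of real trees.  We
show that the theory of the sign covariance holds on all such spaces, and on
no other connected metric space.

For points $z=(z_1,z_2,z_3,z_4)$ of a metric space, put
\[
 S_{ij\mid kl}=d(z_i,z_j)+d(z_k,z_l),\qquad
 a(z)=\sgn(S_{12\mid34}-S_{13\mid24}),
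\]
with $\sgn(0)=0$.  Let $X$ and $Y$ take values in separable metric spaces,
with joint law $P$ and margins $\mu,\nu$, and let $(X_i,Y_i)$ be independent
copies.  The sign covariance of \citet{BD14} is
\[
 \ts(X,Y)=\E\{a(X_1,X_2,X_3,X_4)\,a(Y_1,Y_2,Y_3,Y_4)\}.
\]

For real variables, \citet{BD14} showed that $\ts$ is nonnegative and
vanishes only under independence if $P$ is discrete, absolutely continuous or
a mixture of these.  For atomless margins the same conclusion follows from
the identity $\ts=12D+24R$ \citep{Yanagimoto,DHS}, where
\[
 D=\int(F-F_XF_Y)^2\,dF,\qquad R=\int(F-F_XF_Y)^2\,dF_X\,dF_Y
\]
are the functionals of \citet{Hoeffding} and \citet{BKR}.  Arbitrary laws on
$\R^2$ were treated by \citet{GH} and by \citet{BD26}.  The latter paper is
our starting point.  Its Theorem~1 gives, for components $\Da,\Ra$ recalled
below and every law on $\R^2$,
\begin{equation}\label{eq:BD}
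 \ts=12\Da+24\Ra,\qquad \Da,\Ra\geq0,\qquad
 \Ra=0\ \Longleftrightarrow\ X\indep Y.
\end{equation}
It also shows that $\Da=0$ implies independence when $P$ is purely atomic or
absolutely continuous.  Some restriction is needed here, because
\citet[Remark~1]{Yanagimoto} found a dependent law with uniform margins and
$D=0$; more examples are in \citet{EZ}.

Less is known beyond the line.  \citet[Sect.~2]{BD14} gave a law on
$\R^8\times\{0,1\}$ with $\ts<0$.  In the positive direction, \citet{GH} wrote
the quartet covariance of two finite labelled trees, which equals
$\frac32\ts$, as a sum of squares.  Nonnegativity of $\ts$ itself on trees is
thus due to them, and is closely related to the bound on the quartet distance
proved by \citet{Pachter}.  Those tree identities are finite and concern $\ts$
as a whole.  For distance covariance, the spaces in which independence is
characterised are those of strong negative type \citep{Lyons}.  We know of no
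earlier counterpart of that theorem for $\ts$.

We strengthen the theorem of \citet{BD26} in three ways.  Theorem~\ref{thm:main} proves
\eqref{eq:BD} for all laws on separable real trees, and expresses each
component as a sum of squares.  Theorem~\ref{thm:converse} shows that this is
the whole range of validity among connected spaces.  Theorem~\ref{thm:zero}
describes the zero set of $\Da$.  The sum-of-squares formulas and
Theorem~\ref{thm:zero} are new for real variables too.

\subsection{Components and tree contrasts}

The definitions of \citet{BD26} make sense in any separable metric space.  Put
\[
 \delta(z)=\sgn(S_{12\mid34}-S_{13\mid24})+\sgn(S_{12\mid34}-S_{14\mid23}).
\]
For $Z=X$ or $Y$, we abbreviate an argument $Z_i$ to its label $i$ and set
\begin{gather*}
 k_Z(z,z')=-\tfrac16\E\,\delta(z,z',Z_3,Z_4),\qquad
 \ell_Z(1234)=\tfrac16\delta_Z(1234)+k_Z(12)+k_Z(34),\\
 \Ra=\E\{k_X(12)k_Y(12)\},\qquad \Da=\E\{\ell_X(1234)\ell_Y(1234)\}.
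\end{gather*}

A \emph{real tree} is a metric space $T$ in which any two points $x,z$ are
joined by a unique arc $[x,z]$, and this arc is isometric to an interval.  We
use the following standard facts; see \citet{Evans}.  The three arcs joining
three points have exactly one common point, the \emph{median}, which depends
continuously on them.  Connected subsets are convex.  The components of
$T\setminus\{v\}$, called the \emph{branches} at $v$, are open, and $x,z$ lie
in the same branch exactly when $v\notin[x,z]$.  A \emph{branch point} has at
least three branches.  A separable real tree has countably many branch points,
and countably many branches at each point.

Suppose that $X$ and $Y$ take values in separable real trees $T$ and $T'$.  We
always replace $T$ by the union of the arcs joining points of the support of
$\mu$, and likewise $T'$.  This changes none of the functionals, and gives
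every branch positive mass.  A \emph{node} is an atom of the margin or a
branch point.  The set $V$ of nodes of $T$ is countable.  For Borel sets
$A,A'\subset T$ and points $v,x\in T$, write
\[
 f_A=\1_A-\mu(A),\qquad
 \varphi_{A,A'}=\mu(A')\1_A-\mu(A)\1_{A'},\qquad
 O_v(x)=\{z:v\in[x,z]\}.
\]
Thus $O_x(x)=T$, while for $v\ne x$ the set $O_v(x)$ is the complement of the
branch at $v$ containing $x$.  The family $\Fc_X(x)$ of \emph{contrasts seen
from $x$} has the following members, counted with repetition, for each
$v\in V\cup\{x\}$:
\begin{itemize}[itemsep=1pt,topsep=2pt]
\item $\varphi_{A,A'}$, for each unordered pair of distinct branches $A,A'$ at
$v$ not containing $x$;
\item $\varphi_{A,O_v(x)}$, for each branch $A$ at $v$ not containing $x$.
\end{itemize}
The sign of a contrast will be immaterial.  Note that $f_A\in\Fc_X(x)$ for
every branch $A$ at $x$.  Define $\Fc_Y(y)$ in the same way, put
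$\Delta(A,B)=P(A\times B)-\mu(A)\nu(B)$, and let
\begin{align*}
 \Phi(x,y)&=\sum_{\varphi\in\Fc_X(x)}\sum_{\chi\in\Fc_Y(y)}
   \bigl[\E\{\varphi(X)\chi(Y)\}\bigr]^2,\\
 \Gamma&=\sum_{\{A,A'\}}\sum_{\{B,B'\}}
   \bigl\{\Delta(A,B)\Delta(A',B')-\Delta(A,B')\Delta(A',B)\bigr\}^2.
\end{align*}
In $\Gamma$, the sums run over pairs of distinct branches at a common node of
$T$ and of $T'$, respectively.  Finally, let $\Phi_0(x,y)$ be the sum of
$\Delta(A,B)^2$ over the branches $A$ at $x$ and $B$ at $y$.  This is a subsum
of $\Phi(x,y)$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
For every law on a product of two separable real trees:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt,topsep=2pt]
\item $\ts=12\Da+24\Ra$, and
\begin{equation}\label{eq:sos}
 \boxed{\qquad
 9\Da=\int\Phi\,dP+3\Gamma,\qquad 9\Ra=\int\Phi\,d(\mu\otimes\nu).
 \qquad}
\end{equation}
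In particular, $\Da\geq0$ and $\Ra\geq0$.
\item $\Ra=0\ \Longleftrightarrow\ X\indep Y\ \Longleftrightarrow\ \ts=0$.
\item $9\Da\geq\int\Phi_0\,dP$, $\ 9\Ra\geq\int\Phi_0\,d(\mu\otimes\nu)$, and
$\ts\geq24\Ra$.  The constants $9$ and $24$ are optimal on every pair of trees
with more than one point each.
\end{enumerate}
\end{theorem}

On the line, $\Phi_0$ is the sum of the squares of the four strict and
non-strict versions of $F-F_XF_Y$, so (iii) contains Theorem~2 of
\citet{BD26}.  For atomless real margins, $\Gamma=0$ and
$\Phi=9(F-F_XF_Y)^2$, so \eqref{eq:sos} gives $\Da=D$ and $\Ra=R$.

\smallskip
\noindent\emph{An example with ties.}
Let $X=Y$ be uniform on $\{1,2,3\}\subset\R$.  Then
\[
 \Phi(1,1)=\Phi(3,3)=\frac{40}{729},\qquad \Phi(2,2)=\frac{130}{729},\qquad
 \Gamma=\frac1{729}.
\]
Hence $9\Da=(70+3)/729$, in agreement with the value $\Da=73/6561$ in
\citet{BD26}.

\begin{theorem}[Characterisation of real trees]\label{thm:converse}
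Let $M$ and $M'$ be connected separable metric spaces with more than one point
each.  The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em,itemsep=2pt,topsep=2pt]
\item $M$ and $M'$ are real trees;
\item $\ts\geq0$ for every law on $M\times M'$;
\item every law on $M\times M'$ with $\ts=0$ is the product of its margins.
\end{enumerate}
One may replace $\ts$ by $\Da$ or $\Ra$ in \textup{(b)}, and by $\Ra$ in
\textup{(c)}.  If $M$ is not a real tree, each of these properties fails for a
finitely supported law with $Y$ binary.
\end{theorem}

A \emph{free arc} of $\mu$ is a component $I$ of $T\setminus V$ with
$\mu(I)>0$.  It is a real tree without branch points, hence isometric to an
interval, and the conditional law $\mu_I$ on it is atomless.  A law on the
line has no free arc exactly when every interval of positive probability
contains an atom.  Call a Borel subset of a product \emph{thin} if all its
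horizontal and vertical sections are countable.

\begin{theorem}[Zero set of $\Da$]\label{thm:zero}
Let $\mu,\nu$ be laws on separable real trees, and let $P$ have these margins.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt,topsep=2pt]
\item $\Da=0$ if and only if
\begin{equation}\label{eq:block}
 P=\mu\otimes\nu+\sum_{I,J}\mu(I)\nu(J)\,(P_{IJ}-\mu_I\otimes\nu_J),
\end{equation}
where $I,J$ run over the free arcs of $\mu,\nu$, and each $P_{IJ}$ is a law
with margins $\mu_I,\nu_J$ and Hoeffding functional $D(P_{IJ})=0$.
\item The equivalence $\Da=0\Longleftrightarrow X\indep Y$ holds for all laws
with margins $\mu,\nu$ if and only if at least one margin has no free arc.
\item If $\Da=0$, then $P=\1_K\cdot(\mu\otimes\nu)+Q$, where $K$ is Borel and
the measure $Q$ has atomless margins and is carried by a thin set.
Consequently, $\Da=0\Longleftrightarrow X\indep Y$ for every law whose
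non-atomic part gives mass zero to all thin sets.
\end{enumerate}
\end{theorem}

The class in (iii) contains every $P\ll\mu\otimes\nu$, because the restriction
of $\mu\otimes\nu$ to a thin set is purely atomic.  It therefore contains both
classes in Theorem~1(iv) of \citet{BD26}.  It also contains every law, however
singular, for which the conditional law of one variable given the other is
almost surely atomless.

\medskip
\noindent\emph{Statistical consequence.}
The consistency proof in Section~2 of the supplement to \citet{BD26} uses only
that $a$ is bounded and antisymmetric in its middle arguments, and that
$\ts>0$.  By Theorem~\ref{thm:main}, the permutation test is therefore
consistent against every fixed dependent law of two tree-valued variables.

\subsection{Projection structure and the decomposition}

In every metric space, $\delta(1234)$ is symmetric within each of the pairs
$12$ and $34$, and under exchange of the pairs.  Moreover,
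\begin{equation}\label{eq:cyclic}
 \delta(1234)+\delta(1342)+\delta(1423)=0.
\end{equation}
Integrating the last three arguments shows that $\E\,k_Z(z,Z_2)=0$ for all
$z$.  The pair projection of \citet{BD26} needs only one of the two spaces to
be a tree.

\begin{lemma}[pair projection]\label{lem:pair}
If $Y$ takes values in a real tree, then
\[
 3\ts=\E\{\delta_X(1234)\delta_Y(1234)\}=36\Da+72\Ra.
\]
\end{lemma}

\begin{proof}
In a real tree the two largest of the three matching sums are equal.  Hence
$3a_Y(1234)=\delta_Y(1234)-\delta_Y(1324)$.  Exchanging labels $2$ and $3$
reverses the sign of $a_X(1234)$, so $3\ts=2\E\{a_X(1234)\delta_Y(1234)\}$.
Since $\delta_X(1234)=a_X(1234)+a_X(1243)$, exchanging $3$ and $4$ gives the
first equality.  For the second, write $\delta=6\{\ell-k(12)-k(34)\}$.  The
kernel $k$ has mean zero, and $\ell$ has conditional mean zero given either
pair, so the cross terms vanish.
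\end{proof}

\noindent\emph{Proof strategy.}
Section~\ref{sec:cocycle} represents $1-\delta$ as an inner product of vectors
attached to medians.  This yields the Hoeffding decomposition of $\ell$ in
its four separate arguments, and then \eqref{eq:sos}, with no discretisation.
Section~\ref{sec:zero} finds the zero sets.  Section~\ref{sec:converse}
recovers the tree structure from positivity, and Section~\ref{sec:further}
gives further consequences.

\section{Median algebra and the sum-of-squares formulas}\label{sec:cocycle}

Let $z_1,z_2,\ldots$ be labelled points of $T$, not necessarily distinct.  For
$v\in T$, let $H_v$ be a Hilbert space with an orthonormal basis consisting of
a vector $e_A$ for each branch $A$ at $v$ and a vector $e_i$ for each label
$i$.  Put $u_i^v=e_A$ if $z_i\in A$, and $u_i^v=e_i$ if $z_i=v$.  For distinct
labels,
\begin{equation}\label{eq:separate}
 u_i^v\ne u_j^v\quad\Longleftrightarrow\quad v\in[z_i,z_j].
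\end{equation}
Give $\bigwedge^2H_v$ the inner product in which the wedges of pairs of
distinct basis vectors, one for each pair, are orthonormal.  For distinct
labels $i,j,l$, define
\[
 \omega_{ijl}^v=u_i^v\wedge u_j^v+u_j^v\wedge u_l^v+u_l^v\wedge u_i^v
 =(u_j^v-u_i^v)\wedge(u_l^v-u_i^v).
\]
By \eqref{eq:separate}, this is nonzero only when $v$ is the median of
$z_i,z_j,z_l$.  Let $\omega_{ijl}=(\omega^v_{ijl})_v$, an element of the
orthogonal sum of the spaces $\bigwedge^2H_v$.  This vector is a linear
substitute for the orientation of three leaves in a random planar drawing of
the tree.  Such drawings are also the main tool of \citet{Pachter}.

\begin{lemma}[median cocycle]\label{lem:cocycle}
The vector $\omega_{ijl}$ is alternating in its labels, and
\begin{equation}\label{eq:cocycle}
 \omega_{ijl}=\omega_{ijr}+\omega_{jlr}+\omega_{lir}
\end{equation}
for every further label $r$.  Moreover, $\|\omega_{123}\|^2=3$ and
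$\langle\omega_{123},\omega_{124}\rangle=1-\delta(z_1,z_2,z_3,z_4)$.
\end{lemma}

\begin{proof}
Only the last assertion is not immediate from the definition.  Let
$m_3,m_4\in[z_1,z_2]$ be the medians of $z_1,z_2,z_3$ and $z_1,z_2,z_4$.  If
they differ, the inner product is $0$.  If, say, $m_3$ is nearer to $z_1$,
then $S_{12\mid34}=S_{14\mid23}=S_{13\mid24}+2d(m_3,m_4)$, so $\delta=1$.

If $m_3=m_4=v$, then $S_{13\mid24}=S_{14\mid23}=\sum_id(z_i,v)$.  When
$v\in[z_3,z_4]$, the sum $S_{12\mid34}$ has the same value, so $\delta=0$.  The
four vectors $u_i^v$ are then distinct, and the inner product is $1$.  When
$v\notin[z_3,z_4]$, the sum $S_{12\mid34}$ is smaller, so $\delta=-2$.  Then
$u_3^v=u_4^v$, and the inner product is $3$.
\end{proof}

All inner products of these vectors are bounded Borel functions of the points,
by \eqref{eq:separate} and continuity of the median.  For labels $i\ne j$ and
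$i'\ne j'$, where the two pairs may overlap, define
\[
 [ij,i'j']=\iint\langle\omega_{ijr},\omega_{i'j's}\rangle\,\mu(dz_r)\mu(dz_s),
\]
with $r,s$ two distinct new labels.  The bracket is symmetric in the two pairs
and antisymmetric within each.  If a label occurs in it only once, integrating
the corresponding point against $\mu$ gives zero, as one sees by exchanging
that label with $r$ or $s$.  Extending the bracket bilinearly and integrating
\eqref{eq:cocycle} gives
\begin{equation}\label{eq:expand}
 \langle\omega_{ijl},\omega_{i'j'l'}\rangle=[ij+jl+li,\ i'j'+j'l'+l'i'].
\end{equation}
Write $k=k_X$.  Lemma~\ref{lem:cocycle} gives $[12,12]=1+6k(12)$.  The other
overlap patterns define the kernels
\[
 q(1;23)=[12,13],\qquad \qc(1;23)=q(1;23)-3k(23),\qquad p(12;34)=[12,34].
\]

\begin{lemma}[four-argument projection]\label{lem:projection}
The kernels $k$, $\qc$ and $p$ are centred in each argument.  They satisfy
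\begin{equation}\label{eq:qcyclic}
 \qc(1;23)+\qc(2;31)+\qc(3;12)=0
\end{equation}
and
\begin{equation}\label{eq:projection}
\begin{split}
 6\ell(1234)={}&3\{k(13)+k(14)+k(23)+k(24)\}\\
 &-\{\qc(1;34)+\qc(2;34)+\qc(3;12)+\qc(4;12)\}+p(13;24)+p(14;23).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Expanding $\|\omega_{123}\|^2=3$ by \eqref{eq:expand} gives
\[
 3=3+6\{k(12)+k(23)+k(31)\}-2\{q(1;23)+q(2;31)+q(3;12)\},
\]
which is \eqref{eq:qcyclic}.  Next,
$\|\omega_{123}-\omega_{124}\|^2=4+2\delta(1234)$ by Lemma~\ref{lem:cocycle}.
By \eqref{eq:expand}, it is also the bracket of $13-14-23+24$ with itself.
Hence
\[
\begin{split}
 \delta(1234)={}&3\{k(13)+k(14)+k(23)+k(24)\}\\
 &-\{q(1;34)+q(2;34)+q(3;12)+q(4;12)\}+p(13;24)+p(14;23).
\end{split}
\]
Adding $6k(12)+6k(34)$ gives \eqref{eq:projection}.  We already know that $k$
and $p$ are centred in every argument, and $q$ in its last two.  Integrating
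$z_3,z_4$ in the last display therefore leaves
$-6k(12)=-2\int q(3;12)\,\mu(dz_3)$.  Thus $\qc$ is centred in its first
argument too.
\end{proof}

For distinct branches $A,A'$ at a common node, put
$w_{AA'}(12)=f_A(z_1)f_{A'}(z_2)-f_{A'}(z_1)f_A(z_2)$.

\begin{lemma}[contrast expansions]\label{lem:contrasts}
For every $x\in T$ and $\mu^{\otimes2}$-almost every $(z,z')$,
\begin{equation}\label{eq:q}
 q(x;z,z')=\sum_{\varphi\in\Fc_X(x)}\varphi(z)\varphi(z'),
 \qquad \sum_{\varphi\in\Fc_X(x)}\varphi(z)^2\leq3.
\end{equation}
Also, $\mu^{\otimes4}$-almost everywhere,
\begin{equation}\label{eq:p}
 p(12;34)=\sum_{\{A,A'\}}w_{AA'}(12)w_{AA'}(34),
 \qquad \sum_{\{A,A'\}}w_{AA'}(12)^2\leq3,
\end{equation}
and
\begin{equation}\label{eq:plucker}
 p(13;24)-p(14;23)=p(12;34).
\end{equation}
\end{lemma}

\begin{proof}
A median that is not a branch point is one of the three given points.  Take
$z_1=x$ and let the other points be independent with law $\mu$.  A point
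$v\notin V\cup\{x\}$ can then contribute to
$\langle\omega_{12r},\omega_{13s}\rangle$ only if it belongs to both
$\{z_2,z_r\}$ and $\{z_3,z_s\}$.  Almost surely there is no such point, since
independent draws coincide only at atoms.

Fix $v\in V\cup\{x\}$ and put $u=u_1^v$.  The basis vectors $e_2,e_r$ can occur
only in the first factor, and $e_3,e_s$ only in the second.  So the only
coordinates that contribute are those along $e_A\wedge e_{A'}$ and
$u\wedge e_A$, where $A,A'$ are branches at $v$ not containing $x$.  For
$i\neq1$, the vector $u_i^v-u$ has coordinate $\1_A(z_i)$ along $e_A$ and, by
\eqref{eq:separate}, coordinate $-\1_{O_v(x)}(z_i)$ along $u$.  The
contributing coordinates of $\omega_{12r}^v=(u_2^v-u)\wedge(u_r^v-u)$ are
therefore
\[
 \1_A(z_2)\1_{C}(z_r)-\1_{C}(z_2)\1_A(z_r),\qquad C=A'\ \text{or}\ C=O_v(x).
\]
Their averages over $z_r$ are the values $\varphi_{A,C}(z_2)$ of the contrasts
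in $\Fc_X(x)$.  There are countably many coordinates, and their squares sum to
at most $3$.  Jensen's inequality and Fubini's theorem give \eqref{eq:q}.

In $\langle\omega_{12r},\omega_{34s}\rangle$ no label is shared.  By the same
argument, almost surely only nodes contribute, and only through coordinates
along $e_A\wedge e_{A'}$.  This coordinate of
$\omega^v_{12r}=u_1^v\wedge u_2^v+(u_2^v-u_1^v)\wedge u_r^v$ has average
$w_{AA'}(12)$ over $z_r$, which proves \eqref{eq:p}.  Each $w=w_{AA'}$ is a
$2\times2$ determinant, so it satisfies the Pl\"ucker relation
$w(13)w(24)-w(14)w(23)=w(12)w(34)$.  Summation gives \eqref{eq:plucker}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)} and \textup{(iii)}]
The decomposition is Lemma~\ref{lem:pair}.  We attach a subscript $X$ or $Y$ to
the kernels built from each margin.

\medskip
\noindent\emph{The $\Ra$ formula.}
By \eqref{eq:q} and independence of the copies, for every $(x,y)$,
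\begin{equation}\label{eq:Phi}
 \Phi(x,y)=\E\{q_X(x;X_2,X_3)\,q_Y(y;Y_2,Y_3)\}.
\end{equation}
In particular $\Phi$ is bounded and Borel.  The average of $q$ over its first
argument is $3k$, so $\int\Phi\,d(\mu\otimes\nu)=9\Ra$.

\medskip
\noindent\emph{The $\Da$ formula.}
Multiply the expansions \eqref{eq:projection} for $X$ and $Y$.  Every term is
centred in each argument, so terms with different sets of labels are
orthogonal.  With $p^\pm=p(13;24)\pm p(14;23)$, we obtain
\[
 36\Da=36\Ra+4\E\{\qc_X(1;23)\qc_Y(1;23)\}+\E(p_X^+p_Y^+).
\]
The same orthogonality and \eqref{eq:Phi} show that the middle expectation is
$\int\Phi\,dP-9\Ra$.  By exchangeability,
\[
 \E(p_X^+p_Y^+)+\E(p_X^-p_Y^-)=4\E\{p_X(12;34)p_Y(12;34)\},
\]
and $p^-=p(12;34)$ by \eqref{eq:plucker}.  Hence
$\E(p_X^+p_Y^+)=3\E\{p_X(12;34)p_Y(12;34)\}$.  Since
\[
 \E\{w_{AA'}(X_1,X_2)w_{BB'}(Y_1,Y_2)\}
 =2\{\Delta(A,B)\Delta(A',B')-\Delta(A,B')\Delta(A',B)\},
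\]
equation \eqref{eq:p} gives $\E\{p_X(12;34)p_Y(12;34)\}=4\Gamma$.  Altogether,
$36\Da=4\int\Phi\,dP+12\Gamma$.

\medskip
\noindent\emph{Inequalities and sharpness.}
The sum of $f_A(z)f_A(z')$ over the branches $A$ at $x$ is the double centring
of $\1\{x\notin[z,z']\}$.  So $\Phi_0$ has a representation like
\eqref{eq:Phi} and is Borel.  The inequalities follow from
$0\leq\Phi_0\leq\Phi$ and $\Gamma\geq0$.  On the line, \citet{BD26} show that
dependent $2\times2$ tables attain both constants $9$, and that Yanagimoto's
law attains $24$.  After rescaling, these laws fit into any product of two
nondegenerate arcs.
\end{proof}

\section{Zero sets}\label{sec:zero}

We begin with two measure-theoretic remarks.  First, the branches generate the
Borel $\sigma$-field of $T$.  Indeed, the nontrivial strict sublevel sets of
$z\mapsto d(x,z)-d(x',z)$ are branches at points of $[x,x']$, and the supremum
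of these functions over a countable dense set of $x'$ is $d(x,\cdot)$.
Second, fix a root and replace each branch containing it by its complement.
Any two of the resulting sets are nested or disjoint.  The $\pi$--$\lambda$
theorem thus gives the following principle.
\begin{enumerate}[label=(U),topsep=3pt]
\item A finite signed measure of total mass zero that vanishes on a family of
branches vanishes on the $\sigma$-field they generate.
\end{enumerate}

A measure written as an argument of a kernel denotes integration in that
argument.  Let $\Hc(\mu)$ be the space of signed measures of total mass zero
with a density in $L^2(\mu)$.  For $h\in\Hc(\mu)$,
Lemmas~\ref{lem:projection} and~\ref{lem:contrasts} give
\begin{equation}\label{eq:qh}
 q(x;h,h)=\sum_{\varphi\in\Fc_X(x)}\Bigl(\int\varphi\,dh\Bigr)^2,
 \qquad 3k(h,h)=q(\mu;h,h).
\end{equation}

\subsection{The zero sets of \texorpdfstring{$\Ra$ and $\ts$}{R-tilde and tau-star}}

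\begin{lemma}[strict positivity]\label{lem:strict}
If $h\in\Hc(\mu)$ is nonzero, then $k(h,h)>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:qh}, $k(h,h)\geq0$.  Suppose that it is zero.  Then $h$
annihilates $\Fc_X(x)$ for all $x$ in a set $G$ of full $\mu$-measure, and $G$
meets every branch.  Call $v$ \emph{balanced} if $h(A)=0$ for every branch $A$
at $v$.  By (U), it suffices to show that every point is balanced.

Each $x\in G$ is balanced, because $\Fc_X(x)$ contains $f_A$ for all branches
$A$ at $x$.  This covers the atoms.  Let $v$ be a branch point that is not an
atom.  Given two branches $A,A'$ at $v$, choose $x\in G$ in a third.  Then
$\varphi_{A,A'}\in\Fc_X(x)$, so $h(A)/\mu(A)=h(A')/\mu(A')$.  As $h$ has total
mass zero, the common ratio is zero.  Thus all nodes are balanced.

Now let $v\notin V$.  If $v$ has only one branch, it is clearly balanced.
Otherwise it has two, $A$ and $A'$.  Fix $x\in A\cap G$ and $x'\in A'\cap G$.
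For $z\in A\cap G$, the median $m$ of $x,x',z$ lies in $[v,x]\setminus\{v\}$.
It belongs to $G$ or is a branch point, so it is balanced, and
$h\{O_m(v)\}=0$.  Moreover $z\in O_m(v)\subset A$.  These sets increase as $m$
moves along the arc towards $v$.  Their union over $z\in A\cap G$ is therefore
the union of an increasing sequence of them, and it lies between $A\cap G$ and
$A$.  Hence $h(A)=0$, and so also $h(A')=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
The kernel $k_X$ is bounded, symmetric and centred.  By the spectral theorem
and Lemma~\ref{lem:strict}, $k_X=\sum_i\lambda_i\,g_i\otimes g_i$ in
$L^2(\mu\otimes\mu)$, where all $\lambda_i>0$ and $(g_i)$ is an orthonormal
basis of the centred functions in $L^2(\mu)$.  With the corresponding
expansion of $k_Y$,
\[
 \Ra=\sum_{i,j}\lambda_i\lambda_j'\,\bigl[\E\{g_i(X)g_j'(Y)\}\bigr]^2.
\]
This vanishes exactly when $X\indep Y$.  Under independence $\Phi$ and $\Gamma$
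vanish, so $\ts=0$.  The converse follows from $\ts\geq24\Ra$.
\end{proof}

\subsection{The zero set of \texorpdfstring{$\Da$}{D-tilde}}

If $\Da=0$, then \eqref{eq:sos} gives $\Phi=0$ only $P$-almost everywhere.  At
a node, the cyclic identity \eqref{eq:qcyclic} lets us pass from a conditional
law to the margin.

\begin{lemma}[independence at nodes]\label{lem:nodes}
If $\Da=0$ and $A$ is a branch at a node $v$ of $T$, then the event
$\{X\in A\}$ is independent of $Y$.
\end{lemma}

\begin{proof}
In this proof $k,q,\qc$ are the kernels of $Y$.  For a probability measure
$\gamma$ on $T'$ and $h,h'\in\Hc(\nu)$, Lemma~\ref{lem:projection} gives
\begin{equation}\label{eq:shift}
\begin{gathered}
 q(\gamma;h,h)=3k(h,h)+\qc(\gamma-\nu;h,h),\\
 \qc(h';h,h)+2\qc(h;h,h')=0,\qquad \qc(h;h,h)=0.
\end{gathered}
\end{equation}
For a bounded centred function $\varphi$ on $T$, define $h_\varphi\in\Hc(\nu)$
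by $h_\varphi(B)=\E\{\varphi(X)\1_B(Y)\}$.  For $P$-almost every $(x,y)$ we
have $\Phi(x,y)=0$.  At such a point, \eqref{eq:qh} gives
\begin{equation}\label{eq:vanish}
 q(y;h_\varphi,h_\varphi)=0\quad
 \text{for all bounded $\varphi$ in the $L^1(\mu)$-closed span of $\Fc_X(x)$.}
\end{equation}

\noindent\emph{Atoms.}
Suppose that $v$ is an atom.  Let $\gamma$ be the law of $Y$ given $X=v$, and
put $h=\gamma-\nu$.  The function $f_{\{v\}}$ is minus the sum of $f_{A'}$ over
the branches $A'$ at $v$, and $h_{f_{\{v\}}}=\mu(\{v\})h$.  Hence
\eqref{eq:vanish} and \eqref{eq:shift} give $0=q(\gamma;h,h)=3k(h,h)$.  By
Lemma~\ref{lem:strict}, $\gamma=\nu$.  Using \eqref{eq:vanish} again, with
$\varphi=f_A$, gives $3k(h_{f_A},h_{f_A})=q(\nu;h_{f_A},h_{f_A})=0$.  So
$h_{f_A}=0$, as required.

\medskip
\noindent\emph{Other branch points.}
Suppose that $v$ is not an atom.  Let $A_1=A$, let $A_2$ be a second branch,
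and let $A_3$ be the union of the remaining branches at $v$.  Put
$r_i=\mu(A_i)\in(0,1)$, let $\nu_i$ be the law of $Y$ given $X\in A_i$, and set
$h_i=\nu_{i+1}-\nu_{i+2}$, with indices modulo $3$.  For $x\in A_i$, the
function $\varphi=\varphi_{A_{i+1},A_{i+2}}$ is a countable sum of contrasts
seen from $x$, and $h_\varphi=r_{i+1}r_{i+2}h_i$.  Thus $q(\nu_i;h_i,h_i)=0$.
Since $\nu=\sum_ir_i\nu_i$,
\[
 \nu_i-\nu=-r_{i+1}h_i-(1-r_i)h_{i+1},
\]
and \eqref{eq:shift} gives $3k(h_i,h_i)=(1-r_i)\qc(h_{i+1};h_i,h_i)$.
Substituting $h_3=-h_1-h_2$ and using \eqref{eq:shift} once more,
\[
 \sum_{i=1}^3\frac{3k(h_i,h_i)}{1-r_i}
 =\sum_{i=1}^3\qc(h_{i+1};h_i,h_i)
 =\qc(h_2;h_1,h_1)+2\qc(h_1;h_1,h_2)=0.
\]
Lemma~\ref{lem:strict} now gives $\nu_1=\nu_2=\nu_3=\nu$.
\end{proof}

The next lemma handles a product of two free arcs.  Write $\lambda$ for
Lebesgue measure on $[0,1]$.  We use the theorem of \citet{Banach} that a
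Lipschitz function on an interval takes almost every value only finitely
often.

\begin{lemma}[copulas with $D=0$]\label{lem:copula}
Let $P_0$ be a law on $[0,1]^2$ with uniform margins and $D(P_0)=0$.  Then
$P_0=\1_K\cdot\lambda^{\otimes2}+Q$, where $K$ is Borel and the measure $Q$ is
carried by a thin set.
\end{lemma}

\begin{proof}
Let $C$ be the distribution function, and put $H(u,v)=C(u,v)-uv$.  This
function is $1$-Lipschitz in each argument, and $P_0$ is carried by
$\Lambda=\{H=0\}$.  Disintegrate $P_0=\lambda(du)\gamma_u(dv)$, and put
$G(u,v)=\gamma_u[0,v]$.  Partition the square into the Borel sets
\[
 A=\{(u,v):\gamma_u\{v\}>0\},\qquad K=\{G(u,v)=v\}\setminus A,\qquad
 N=\{G(u,v)\ne v\}\setminus A.
\]

\noindent\emph{The set $N$ is null.}
For rationals $s<t$ in $[0,1]$ and $n\geq1$, let $E_{stn}$ be the set of $u$
such that
\[
 \frac{C(u',s)-C(u,s)}{u'-u}\geq t+\frac1n
 \qquad\text{whenever }0<|u'-u|\leq\frac1n .
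\]
The difference quotient of $C(\cdot,v)$ is nondecreasing in $v$.  So if
$(u,v)$ and $(u',v')$ lie in $L_{stn}=\Lambda\cap(E_{stn}\times[s,t])$ and
$|u'-u|\leq1/n$, then
\[
 \frac{|u'-u|}{n}\leq|H(u',v)-H(u,v)|=|H(u',v)-H(u',v')|\leq|v-v'|.
\]
Hence $L_{stn}$ is covered by $n$ graphs $u=g(v)$ of Lipschitz functions.  By
Banach's theorem, its section at almost every $u$ is finite.

For almost every $u$, we have $\partial_uC(u,s)=G(u,s)$ for all rational $s$.
Take such a $u$, and suppose that $(u,v)\in N\cap\Lambda$, $0<v<1$ and
$G(u,v)>v$.  Since $G(u,\cdot)$ is continuous at $v$, there are rationals
$s<v<t$ with $G(u,s)>t$.  Then $(u,v)\in L_{stn}$ for large $n$.  Points with
$G(u,v)<v$ are covered in the same way, by requiring the difference quotients
of $C(\cdot,t)$ to be at most $s-1/n$.  Thus the section of $N\cap\Lambda$ at
almost every $u$ is countable.  It contains no atom of $\gamma_u$, so
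$P_0(N)=0$.

\medskip
\noindent\emph{The two remaining parts.}
Fix $u$, and let $K_u$ be the section of $K$.  The measure $\gamma_u$ is the
image of $\lambda$ under the quantile function $G^{-1}$ of $G(u,\cdot)$.  If
$G^{-1}(w)=v\in K_u$, continuity at $v$ gives $w=G(u,v)=v$.  Conversely, if
$w\in K_u$, then $G^{-1}(w)=w$, unless $w$ is one of the countably many values
that $G(u,\cdot)$ takes more than once.  Hence $\gamma_u=\lambda$ on $K_u$, and
\[
 P_0=\1_K\cdot\lambda^{\otimes2}+\1_A\cdot P_0.
\]
The vertical sections of $A$ are countable, so $Q=\1_A\cdot P_0$ is the
singular part of $P_0$.  Exchanging the coordinates shows that the singular
part is also carried by a Borel set $A'$ with countable horizontal sections.
The set $A\cap A'$ is thin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
\noindent\emph{Reduction to free arcs.}
Suppose that $\Da=0$.  Let $\Gc$ be generated by the branches at nodes of $T$
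and the $\mu$-null Borel sets.  Lemma~\ref{lem:nodes} and (U) give
$\Delta(E,B)=0$ for every $E\in\Gc$ and every Borel $B\subset T'$.

Each component of $T\setminus V$ is the intersection, over the nodes, of the
branch containing it.  It therefore belongs to $\Gc$, and so does the union
$W$ of the countably many free arcs.  Let $A$ be a branch at a point
$v\notin V$, and let $I$ be the component containing $v$.  Then
\[
 A\setminus I=\bigcup_{w\in V\cap A}O_w(v)\in\Gc.
\]
Since $I$ is null or contained in $W$, it follows that $A\setminus W\in\Gc$.
This also holds for branches at nodes.  As the branches generate the Borel
sets, every Borel subset of $T\setminus W$ belongs to $\Gc$.

Apply the same argument to $Y$.  The signed measure $P-\mu\otimes\nu$ is then
concentrated on the rectangles $I\times J$ formed by free arcs, and its
restriction to each has zero margins.  So \eqref{eq:block} holds for some laws
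$P_{IJ}$ with margins $\mu_I,\nu_J$.

\medskip
\noindent\emph{Evaluation of $\Da$.}
Now let $P$ be any law of the form \eqref{eq:block}, with no condition on
$D(P_{IJ})$.  For bounded $\varphi,\chi$,
\[
 \Cov_P\{\varphi(X),\chi(Y)\}
 =\sum_{I,J}\mu(I)\nu(J)\Cov_{P_{IJ}}\{\varphi(X),\chi(Y)\}.
\]
Contrasts and branch indicators at a point $v$ are constant on every free arc
not containing $v$.  Hence $\Gamma=0$, and $\Phi$ vanishes outside the
rectangles $I\times J$.  At an interior point $(x,y)$ of $I\times J$, only the
contrasts at $x$ and $y$ themselves contribute.  The point $x$ has two
branches $A,A'$ and is not an atom, so its three contrasts
$f_A,f_{A'},\varphi_{A,A'}$ all equal $\pm f_A$ almost surely.  The same holds
at $y$.  In terms of the distribution functions of $P_{IJ}$ and its margins,
\[
 \Phi(x,y)=9\{\mu(I)\nu(J)\}^2\{F_{IJ}(x,y)-F_I(x)F_J(y)\}^2.
\]
Therefore \eqref{eq:sos} gives
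\[
 \Da=\sum_{I,J}\{\mu(I)\nu(J)\}^3D(P_{IJ}),
\]
which completes the proof of (i).

\medskip
\noindent\emph{Margins and thin sets.}
If one margin has no free arc, the sum in \eqref{eq:block} is empty.  If both
have one, choose one $P_{IJ}$ to have the copula of Yanagimoto's law and the
others to be products.  The resulting law is dependent and has $\Da=0$.  This
proves (ii).

For (iii), each $P_{IJ}$ is the image of its copula under the quantile
functions of $\mu_I$ and $\nu_J$.  These are strictly increasing, because the
margins are atomless, and so they map Borel sets to Borel sets and thin sets
to thin sets.  Apply Lemma~\ref{lem:copula} in each rectangle.  A countable
union of thin sets is thin, so we obtain the stated representation.  If the
non-atomic part of $P$ gives no mass to thin sets, then $Q=0$.  Comparing total
masses then gives $P=\mu\otimes\nu$.
\end{proof}

\section{Binary margins and the characterisation of real trees}\label{sec:converse}

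Let $M$ be any metric space.  For finitely supported signed measures on $M$,
put
\[
 \Ec(\alpha,\beta)=-\delta(\alpha,\alpha,\beta,\beta).
\]
This is symmetric, and quadratic in each argument.  Equation \eqref{eq:cyclic}
gives $\delta(\alpha,\alpha,\alpha,\cdot)=0$, and hence
\begin{equation}\label{eq:shear}
 \Ec(\alpha,\beta+c\alpha)=\Ec(\alpha,\beta),\qquad c\in\R.
\end{equation}

\begin{lemma}[binary margin]\label{lem:binary}
Let $Y$ take two values, with probabilities $t$ and $1-t$, and let the
corresponding conditional laws $\alpha,\beta$ of $X$ be finitely supported.
Then
\[
 \ts=36\Da=36\Ra=2t^2(1-t)^2\,\Ec(\alpha,\beta).
\]
\end{lemma}

\begin{proof}
We have $\delta_Y=-2$ on the two patterns with $Y_1=Y_2\ne Y_3=Y_4$, where
$\delta_X$ has conditional mean $-\Ec(\alpha,\beta)$.  We have $\delta_Y=1$ on
the four other patterns with each value occurring twice.  There $\delta_X$ has
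conditional mean $\Ec(\alpha,\beta)/2$, by \eqref{eq:cyclic}.  Otherwise
$\delta_Y=0$.  Lemma~\ref{lem:pair} gives the formula for $\ts$.

The same values of $\delta_Y$ give $k_Y=\frac13f\otimes f$, where $f$ is the
centred indicator of one value.  With $\mu=\beta+t(\alpha-\beta)$, it follows
that
\[
 \Ra=\tfrac13t^2(1-t)^2k_X(\alpha-\beta,\alpha-\beta)
 =\tfrac1{18}t^2(1-t)^2\,\Ec(\mu,\alpha-\beta).
\]
By \eqref{eq:shear}, $\Ec(\mu,\alpha-\beta)=\Ec(\alpha,\beta)$.  The formula
for $\Da$ now follows from Lemma~\ref{lem:pair}.
\end{proof}

Call $M$ \emph{positive} if $\Ec(\alpha,\beta)\geq0$ for all finitely supported
probability measures $\alpha,\beta$.  Write $xy\mid zw$ if
$\delta(x,y,z,w)=-2$, that is, if
\[
 d(x,y)+d(z,w)<\min\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\},
\]
and let $I(x,y)=\{z:d(x,z)+d(z,y)=d(x,y)\}$.  Positivity forces a transitivity
rule that is familiar for the quartets of a tree \citep{BandeltDress}.

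\begin{lemma}[transitivity]\label{lem:transitive}
Let $M$ be positive, and let $x,y\in M$, possibly equal.  The relation
$xy\mid zw$ between $z$ and $w$ is an equivalence relation on
$M\setminus I(x,y)$, and its classes are open in $M$.
\end{lemma}

\begin{proof}
Let $h$ be a finitely supported signed measure.  If the probability measure
$\alpha$ charges every point of its support, then $\alpha+\varepsilon h$ is a
positive measure for small $\varepsilon>0$.  By \eqref{eq:shear} and
homogeneity, $\varepsilon^2\Ec(\alpha,h)=\Ec(\alpha,\alpha+\varepsilon h)\geq0$.
Continuity in the weights extends $\Ec(\alpha,h)\geq0$ to every finitely
supported probability measure $\alpha$.  Thus
$g(z,w)=-\delta(\alpha,\alpha,z,w)$ is a positive semidefinite kernel.

Take $\alpha$ uniform on $\{x,y\}$.  Then $g\leq2$.  By the triangle
inequality, $xy\mid zw$ implies $xx\mid zw$ and $yy\mid zw$.  Hence $g(z,w)=2$
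if and only if $xy\mid zw$.  Represent $g$ as the Gram kernel of vectors
$\xi_z$, all of which satisfy $\|\xi_z\|^2\leq2$.  By the equality case of
Cauchy--Schwarz, $xy\mid zw$ holds exactly when $\xi_z=\xi_w$ and
$\|\xi_z\|^2=2$.  The last condition is $xy\mid zz$, which means
$z\notin I(x,y)$.  The classes are open because the defining inequalities are
strict.
\end{proof}

\begin{proposition}\label{prop:tree}
A connected positive metric space is a real tree.
\end{proposition}

\begin{proof}
Fix $x\ne y$, write $I=I(x,y)$, and put
\[
 \theta(z)=\tfrac12\{d(x,z)-d(y,z)+d(x,y)\}.
\]
By connectedness, $\theta(M)=[0,d(x,y)]$.  On $I$, we have $\theta=d(x,\cdot)$.

We first show that $\theta(I)=\theta(M)$.  Let $z\notin I$.  Its class under
$xy\mid\cdot\,\cdot$ is open, nonempty and different from $M$, so it has a
boundary point $m$.  Since the classes are open and disjoint, $m\in I$.  Let
$w\to m$ within the class, and substitute $d(x,y)=d(x,m)+d(m,y)$ in the
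inequalities defining $xy\mid zw$.  This gives
\[
 d(x,m)+d(m,z)\leq d(x,z),\qquad d(y,m)+d(m,z)\leq d(y,z).
\]
Both are equalities by the triangle inequality, so $\theta(z)=\theta(m)$.

Next let $m\in I\setminus\{x,y\}$.  Two points $z,w\ne m$ are inequivalent
under $mm\mid\cdot\,\cdot$ exactly when $m\in I(z,w)$.  In particular $x$ and
$y$ are inequivalent.  Any other $m'\in I$ is then inequivalent to $x$ or to
$y$, and in either case $d(m,m')=|\theta(m)-\theta(m')|$.  This equality is
immediate when $m\in\{x,y\}$.  So $\theta$ is an isometry from $I$ onto
$[0,d(x,y)]$.

Finally, each $m\in I\setminus\{x,y\}$ separates $x$ from $y$, since they lie
in different open classes of $M\setminus\{m\}$.  Every arc from $x$ to $y$
therefore contains the arc $I$, and hence equals it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By Theorem~\ref{thm:main}, (a) implies all the stated versions of (b) and (c).
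Suppose that (a) fails; by symmetry, let $M$ not be a real tree.  By
Proposition~\ref{prop:tree}, $\Ec(\alpha,\beta)<0$ for some probability
measures on a finite set $M_0\subset M$, which has at least two points.  Let
$Y$ be uniform on two points of $M'$.  Lemma~\ref{lem:binary} gives a law for
which $\ts$, $\Da$ and $\Ra$ are all negative.

By continuity we may assume that $\alpha$ charges every point of $M_0$.  Let
$\beta'$ be the point mass at some $z\in M_0$.  Then
\[
 \Ec(\alpha,\beta')=2(\alpha\otimes\alpha)\{(x,y):z\notin I(x,y)\}>0,
\]
since the pairs $x=y\ne z$ contribute.  By \eqref{eq:shear}, the quadratic form
$\Ec(\alpha,\cdot)$ has opposite signs at $\beta-\alpha$ and $\beta'-\alpha$.
These two vectors are therefore linearly independent.  So some convex
combination $\beta''$ of $\beta$ and $\beta'$ has $\Ec(\alpha,\beta'')=0$ and
$\beta''\ne\alpha$.  The conditional laws $\alpha,\beta''$ define a dependent
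pair with $\ts=\Da=\Ra=0$.
\end{proof}

\section{Further consequences and comparison}\label{sec:further}

\subsection{Ultrametric variables}

A separable ultrametric space embeds isometrically in a separable real tree
\citep{Evans}, so Theorem~\ref{thm:main} applies to it.  The ultrametric
inequality prevents three distinct points of the space from lying on one arc.
A law on it therefore has no free arc.  By Theorem~\ref{thm:zero}, $\Da$ alone
characterises independence between an ultrametric variable and any tree-valued
variable, even if both margins are atomless.  This contrasts with Yanagimoto's
example on the line.

\subsection{A smooth counterexample in the plane}

The failure outside trees is not caused by ties.  Let $x_1,\ldots,x_5$ be the
consecutive vertices of a regular pentagon.  Then $x_1x_2\mid x_3x_4$ and
$x_1x_2\mid x_4x_5$ hold, but $x_1x_2\mid x_3x_5$ does not.  By
Lemmas~\ref{lem:binary} and~\ref{lem:transitive}, some law on
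$\{x_1,\ldots,x_5\}\times\{0,1\}$ has $\ts<0$.

Add to $X$ and $Y$ independent noises with smooth densities and small supports.
Strict inequalities between matching sums persist.  In either finite set,
$S_{12\mid34}=S_{13\mid24}$ occurs only if $z_2=z_3$ or $z_1=z_4$.  In those
cases the perturbed $a$ has conditional mean zero, by antisymmetry.  Hence
$\ts$ is unchanged, and it is negative for a law with a smooth density on
$\R^2\times\R$.

\subsection{Outlook}

Two questions are not settled here.  Theorem~\ref{thm:converse} assumes
connectedness.  For a disconnected space, embedding in a real tree is
sufficient for positivity and the rule of Lemma~\ref{lem:transitive} is
necessary, but we have no classification.  Also, Theorem~\ref{thm:zero} reduces
the zero set of $\Da$ to that of Hoeffding's functional on copulas, for which
Lemma~\ref{lem:copula} gives only a necessary condition.  We do not know
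whether its thin set can always be taken to be a countable union of monotone
curves.

\begin{thebibliography}{99}
\small
\bibitem[Banach(1925)]{Banach}
S.~Banach. Sur les lignes rectifiables et les surfaces dont l'aire est finie.
\emph{Fund. Math.}, 7:225--236, 1925.

\bibitem[Bandelt and Dress(1986)]{BandeltDress}
H.-J. Bandelt and A.~Dress. Reconstructing the shape of a tree from observed
dissimilarity data. \emph{Adv. in Appl. Math.}, 7:309--343, 1986.

\bibitem[Bergsma and Dassios(2014)]{BD14}
W.~Bergsma and A.~Dassios. A consistent test of independence based on a sign
covariance related to Kendall's tau. \emph{Bernoulli}, 20:1006--1028, 2014.

\bibitem[Bergsma and Dassios(2026)]{BD26}
W.~Bergsma and A.~Dassios. Bergsma--Dassios sign covariance with ties: a
nonnegative decomposition and sharp bounds. arXiv:2609.06529, 2026.

\bibitem[Blum et~al.(1961)]{BKR}
J.~R. Blum, J.~Kiefer and M.~Rosenblatt. Distribution free tests of
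independence based on the sample distribution function.
\emph{Ann. Math. Statist.}, 32:485--498, 1961.

\bibitem[Drton et~al.(2020)]{DHS}
M.~Drton, F.~Han and H.~Shi. High-dimensional consistent independence testing
with maxima of rank correlations. \emph{Ann. Statist.}, 48:3206--3227, 2020.

\bibitem[Evans(2008)]{Evans}
S.~N. Evans. \emph{Probability and Real Trees}. Lecture Notes in Mathematics
1920. Springer, 2008.

\bibitem[Even-Zohar(2020)]{EZ}
C.~Even-Zohar. independence: Fast rank tests. arXiv:2010.09712, 2020.

\bibitem[Gr\"unewald and Huang(2026)]{GH}
S.~Gr\"unewald and L.~Huang. Bergsma--Dassios sign covariance characterises
independence for arbitrary real-valued bivariate laws. arXiv:2608.30331, 2026.

\bibitem[Hoeffding(1948)]{Hoeffding}
W.~Hoeffding. A non-parametric test of independence.
\emph{Ann. Math. Statist.}, 19:546--557, 1948.

\bibitem[Lyons(2013)]{Lyons}
R.~Lyons. Distance covariance in metric spaces. \emph{Ann. Probab.},
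41:3284--3305, 2013.

\bibitem[Pachter(2026)]{Pachter}
L.~Pachter. The maximum quartet distance between phylogenetic trees.
arXiv:2608.03542, 2026.

\bibitem[Yanagimoto(1970)]{Yanagimoto}
T.~Yanagimoto. On measures of association and a related problem.
\emph{Ann. Inst. Statist. Math.}, 22:57--63, 1970.
\end{thebibliography}

\end{document}
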